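\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\emwc}{\textsc{Edge Multiway Cut}}
\newcommand{\vmwc}{\textsc{Vertex Multiway Cut}}

\title{Polynomial kernels for Multiway Cut above the LP lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \textsc{Multiway Cut} parameterized by the difference $p$ between the budget and the value of the standard LP relaxation. We give randomized polynomial kernels for edge deletion in all graphs, for vertex deletion in planar graphs, and for vertex deletion with a fixed number of terminals. For vertex deletion in general we obtain size $p^{\Oh(\log p)}$, a bound previously available only with the whole solution size in place of $p$. These results come from one reduction, which splits an instance into a directed minimum cut problem and a few undirected cut problems with $p^{\Oh(1)}$ terminals. We also show that \textsc{Multicut} in planar graphs has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Both problems were raised by Jansen, Pilipczuk and van Leeuwen.
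\end{abstract}

\section{Introduction}

A \emph{kernel} shrinks an instance of a parameterized problem, in polynomial time, to an equivalent instance whose size depends only on the parameter. The smaller the parameter, the stronger the guarantee. Much work has therefore gone into replacing the solution size by its excess over an efficiently computable lower bound.

In \vmwc{} we are given a graph, a set $T$ of terminals and an integer $k$, and must separate all terminals from each other by deleting at most $k$ other vertices. In \emwc{} we delete edges. Let $\mathrm{lp}$ be the least total weight of a fractional solution, that is, one giving weight at least $1$ to every path between distinct terminals. Put $p=k-\mathrm{lp}$. Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk~\cite{CPPW} solved the problem in time $4^pn^{\Oh(1)}$. They also showed that the vertex variant, parameterized by $p$, generalizes \textsc{Almost 2-SAT}, and hence \textsc{Odd Cycle Transversal}.

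Kernels have been found for the parameter $k$. Kratsch and Wahlstr\"om~\cite{KW} gave a randomized polynomial kernel for fixed $|T|$, and Koana and Kumabe~\cite{KK} recently derandomized their tools. In planar graphs, polynomial kernels are due to Pilipczuk et al.~\cite{PPSvL} for edges and to Jansen, Pilipczuk and van Leeuwen~\cite{JPvL} for vertices. In general graphs, Wahlstr\"om~\cite{W} obtained a quasi-polynomial kernel for edges, and Eiben, Sharma and Wahlstr\"om~\cite{ESW} reached $k^{\Oh(\log k)}$ for both variants. The paper~\cite{JPvL} closes by asking about the parameter $p$, for which the question was open even for edge deletion in planar graphs. We prove the following.

\begin{theorem}\label{thm:main}
Parameterized by $p=k-\mathrm{lp}$, the following problems have randomized polynomial kernels:
\begin{enumerate}[(a)]
\item \emwc{} in arbitrary graphs;
\item \vmwc{} in planar graphs;
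\item \vmwc{} with any fixed number of terminals.
\end{enumerate}
Unrestricted \vmwc{} has a randomized kernel of size $p^{\Oh(\log p)}$.
\end{theorem}

Randomness is used only to represent gammoids, and the error probability is exponentially small. We do not obtain a polynomial kernel in the unrestricted vertex case. Our main technical result does show that the parameter $p$ adds no further obstacle there. A \emph{mimicking network}, defined in Section~\ref{sec:prelim}, preserves the small multiway cut values for all partitions of a set of terminals.

\begin{theorem}\label{thm:transfer}
Fix edge or vertex deletion, and a graph class closed under subgraphs. Suppose that $K$-mimicking networks for $s$ terminals, of size at most $h(s+K)$, can be computed in randomized polynomial time in this class, where $h$ is nondecreasing. Then \textsc{Multiway Cut} in this class has a randomized compression of size $p^{\Oh(1)}h(p^{\Oh(1)})$ into a language in $\mathrm{NP}$. The networks need only handle partitions into at most $|T|+2$ classes.
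\end{theorem}

Jansen et al.~\cite{JPvL} also asked whether their kernel extends to \textsc{Multicut}, where only prescribed pairs must be separated. Edge \textsc{Multicut} has a polynomial kernel in trees~\cite{BDTY}, and presumably none in general graphs~\cite{CKPPW}. Planar graphs fall on the hard side.

\begin{theorem}\label{thm:lb}
Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, neither the edge nor the vertex variant of \textsc{Multicut} in planar graphs has a polynomial compression parameterized by the solution size.
\end{theorem}

\subparagraph{Techniques}
The LP supplies disjoint terminal paths, almost all of which a solution cuts exactly once. The choice of where to cut them behaves like a 2-CNF formula, so we start from the approach of~\cite{KW} to \textsc{Almost 2-SAT}. We compute an approximate solution and study the set on which an optimal solution differs from it. Gammoids describe this set as the support of a linear functional in dimension $p^{\Oh(1)}$.

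The difficulty is that a vertex can switch to any of many terminals. Our main tool combines gammoids with fractional packings. Suppose that an unknown small cut separates all pairs in the support of an unknown functional. Then one can compute a single small cut that separates them, whatever the functional is. Repeated use of this fact confines all choices among more than two terminals to undirected pieces with few boundary elements.

Section~\ref{sec:sparse} constructs the mimicking networks needed for parts (a) and (b). Section~\ref{sec:mwc} proves Theorems~\ref{thm:transfer} and~\ref{thm:main}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lb}.

\section{Preliminaries}\label{sec:prelim}

We treat both variants as a problem on a hypergraph, whose vertices we call \emph{sites}. A \emph{labeling} is a map $\varphi\colon V\to T$ fixing every terminal. It \emph{cuts} the hyperedges on which it is not constant, and $\cost(\varphi)$ is their number. For edge deletion the hypergraph is the graph. For vertex deletion we may assume that $T$ is independent. The sites are then the terminals and the edges between non-terminals. Each non-terminal becomes the hyperedge formed by its incident such edges and its adjacent terminals.

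Let $S$ be a set of hyperedges, which will play the role of terminals. A \emph{query} deletes a subset of $S$ for free and partitions the rest. Its value is the least number of further hyperedges, possibly from $S$, whose deletion leaves no two surviving members of different classes connected. A \emph{$K$-mimicking network} is a hypergraph with hyperedges named by $S$ in which every query has the same value, truncated at $K+1$. On the intersection graph of the hyperedges this is the notion of~\cite{ESW}.

We use three known results.
\begin{itemize}
\item $K$-mimicking networks of size $|S|^{\Oh(1)}K^{\Oh(\log K)}$ can be computed in polynomial time~\cite{ESW}.
\item For a fixed number of classes, size $|S|^{\Oh(1)}$ can be achieved in randomized polynomial time~\cite{KW}.
\item In randomized polynomial time, a digraph with $s$ terminals can be reduced to size $(s+K)^{\Oh(1)}$ while preserving all minimum cut values between sets of terminals, truncated at $K+1$~\cite{KW}.
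\end{itemize}

\subsection{Packings and linear functionals}

Consider \emph{items}, each carrying a finite set of vectors in $\mathbb F^d$. A linear functional \emph{lights} an item if it is nonzero on one of its vectors.

\begin{lemma}\label{lem:heavy}
Given items with rational weights of total $N>0$, one can find in polynomial time an item such that every functional lighting it lights items of total weight at least $N/d$.
\end{lemma}
\begin{proof}
Among the items of positive weight, choose between $1$ and $d$ whose vectors span the vectors of all of them. Lower the chosen weights equally until one vanishes, and repeat. The decrements sum to at least $N/d$. Output an item that survives to the last step. If it is lit, then some chosen item is lit in every step.
\end{proof}

The next lemma is a crude form of region growing~\cite{GVY96}.

\begin{lemma}\label{lem:round}
Suppose that hyperedge lengths of total $\tau$ put each of several pairs of site sets at distance at least $1$. Then one can find $\Oh(\tau^2)$ hyperedges separating all the pairs.
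\end{lemma}
\begin{proof}
Delete the hyperedges of length at least $1/10$. While some pair is joined by a path, take a ball around one end of the path. Choose its radius in $(1/5,2/5)$ so that at most $5\tau$ hyperedges leave it, and delete these. No pair remains connected inside the ball, and the ball contains hyperedges of total length at least $1/10$. The balls are disjoint, so there are at most $10\tau$ of them.
\end{proof}

\begin{corollary}\label{cor:hit}
Given items and an integer $K$, one can compute the following in polynomial time.
\begin{enumerate}[(a)]
\item If each item has at most two \emph{resources}: a set of at most $2Kd$ resources that meets all lit items, for every functional whose lit items can be met by $K$ resources.
\item If the items are pairs of site sets: a set of $\Oh(K^2d^2)$ hyperedges that separates all lit pairs, for every functional whose lit pairs can be separated by $K$ hyperedges.
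\end{enumerate}
\end{corollary}
\begin{proof}
In (a), take a maximal family of items with disjoint resources, with unit weights. In (b), take a maximum fractional packing of paths joining the pairs, with unit capacities on hyperedges; a path inherits the vectors of its pair. A functional as in the statement lights weight at most $K$. If the total weight can exceed $Kd$, Lemma~\ref{lem:heavy} finds an item that no such functional lights. We drop this item or pair and repeat. Otherwise we output the resources of the family in (a), and round the dual solution by Lemma~\ref{lem:round} in (b).
\end{proof}

\subsection{Closest sets}

A \emph{cut function} $\kappa$ on a ground set is given by a digraph containing the ground set, with a source, a sink and capacities in $\mathbb N\cup\{\infty\}$. Up to an additive constant, $\kappa(A)$ is the least capacity of a cut whose source side meets the ground set in $A$. The \emph{excess} of $A$ is $\kappa(A)-\min\kappa$. A set $A\supseteq F$ is \emph{closest over $F$} if $\kappa(A')>\kappa(A)$ whenever $F\subseteq A'\subsetneq A$. It is \emph{closest} if this holds for $F=\emptyset$.

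Throughout, \emph{small} means polynomial in the parameter at hand. Our algorithms reason about sets that depend on an unknown solution. Such a set is \emph{traced} if the algorithm can compute one cut function, possibly on a larger ground set, such that for every solution the set is the restriction of a closest set of small excess. Part (a) below is the closest-set argument of~\cite{KW}.

\begin{lemma}\label{lem:traced}
\begin{enumerate}[(a)]
\item For a traced set $A$ one can compute vectors $x_v$ of small dimension such that, for every solution, $A=\{v:f(x_v)\ne0\}$ for some linear functional $f$.
\item The following sets are traced: the union of an unknown subfamily of a small known family; the union of two traced sets; the image of a traced set under a known relation; and a set of small excess that is closest over a traced set, for a known cut function.
\end{enumerate}
\end{lemma}
\begin{proof}
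(a) Let the excess be at most $r$. Pass to the residual digraph of a maximum flow, truncate capacities at $r+1$, and split arcs into unit arcs. The minimal source side attaining $\kappa(A)$ has $c\le r$ outgoing arcs, and each of its proper subsets containing the source has more. By Menger's theorem, $v$ lies in it exactly when $c+1$ arc-disjoint paths lead from the source to these arcs and to $v$. So $v\in A$ exactly when these arcs do not span $v$ in the gammoid with $r+1$ copies of the source. This gammoid can be represented over a large prime field in randomized polynomial time~\cite{KW}. Let $f$ be a generic functional vanishing on the span of the arcs.

(b) For subfamilies, use the cut function $J\mapsto-|J|$ on the index set. For two traced sets, add their cut functions on disjoint ground sets. All the claims now follow from one construction. Let $B$ be closest for $\rho$, let $R$ be a relation, and let $A$ have excess at most $r$ for $\kappa$ and be closest over $R(B)$. Then $(B,A)$ is closest, with small excess, for
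\[(B',A')\mapsto(r+1)\rho(B')+\kappa(A')+\infty\cdot[R(B')\not\subseteq A'].\]
Taking $\kappa=0$ gives images.
\end{proof}

By taking tensor products, a conjunction of a constant number of conditions such as ``$u\in A$ and $v\in B$'', with $A$ and $B$ traced, says that a known vector of small dimension is lit. We use this without further comment.

\section{Sparsification}\label{sec:sparse}

In this section the parameter is $|S|+K$.

\begin{theorem}\label{thm:edge}
For edge deletion in arbitrary graphs, a small $K$-mimicking network can be computed in randomized polynomial time.
\end{theorem}

\begin{theorem}\label{thm:planar}
For vertex deletion in planar graphs, a small $K$-mimicking network can be computed in polynomial time.
\end{theorem}

\subsection{Overview of the edge case}

As in~\cite{W}, we pass to a region without sparse cuts and treat the largest parts of a solution by representative sets. To keep the exponent constant we treat only $D=24$ parts in this way. A linear program then finds many vertices that the remaining parts almost entirely avoid.

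Set the edges of $S$ aside. Join each of their endpoints by $K+1$ parallel edges to a new \emph{outer} vertex, and delete the components without outer vertices. It suffices to preserve, for every assignment of labels to some outer vertices, the minimum cost of an extension, truncated at $K+1$. An \emph{optimum} is a minimum-cost extension of such an assignment, of cost at most $K$.

A \emph{candidate} is a vertex that is neither outer nor adjacent to an outer vertex. It is \emph{redundant} if no edge at it is cut by all optima of an assignment that has an optimum. An edge at a redundant candidate can be contracted. So it suffices to find a redundant candidate whenever the number of candidates is not small. At the end we truncate edge multiplicities at $K+1$.

We maintain a set $Q$, initially the set of all non-outer vertices. Let $\delta(R)$ be the set of edges leaving $R$, put $q=|\delta(Q)|$, and let $\pi$ be the uniform probability measure on the candidates in $Q$. For a large constant $c$, call $R\subseteq Q$ \emph{sparse} if $\pi(R)>0$ and
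\[|\delta(R)|\le q\cdot\min\{1/2,\ \pi(R)^{1/c}\}.\]
Whenever we find a sparse set, we replace $Q$ by it. If $q_0$ is the initial value of $q$, then at least a $q_0^{-c}$ fraction of the candidates survives all replacements. We may therefore assume that the procedures below never encounter a sparse set.

\subsection{Decomposing into pieces}

\begin{lemma}\label{lem:pieces}
Let $\eta\in(0,1)$, and let $\nu$ be the restriction of $\pi$ to a set of measure at least $1/2$. One can find disjoint \emph{pieces} $P\subseteq Q$ with $\nu(P)=\Omega(\eta^6)$ and the following property. Every $R\subseteq Q$ with at most $q$ edges to $Q\setminus R$ has $\nu$-measure at most $10\eta$ outside the pieces $P$ with $\nu(P\cap R)\ge0.9\,\nu(P)$.
\end{lemma}
\begin{proof}
We refine a partition of $Q$, starting from $\{Q\}$. For a class $P$, normalize $\nu$ to a probability measure on $P$. Among the pseudometrics on $P$ with average distance $1$, find one minimizing the total length $L$ of the edges inside $P$. If $L<q\nu(P)/\eta$, we split off a set of relative measure $\beta\in(0,1/2]$ by cutting $\Oh(L\beta^{3/4})$ edges. The two cases below follow ideas of~\cite{LR} and~\cite{CKR0}.

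Suppose that some ball of radius $1/4$ has measure at least $1/2$. Then the average distance to this ball is at least $1/4$, and a threshold on that distance cuts at most $4L\beta$ edges.

Otherwise put $r_j=4^{-j-1}$, $s_0=1/2$ and $s_{j+1}=s_j^{5/4}$. The \emph{type} of a point of positive measure is the least $j\ge0$ for which its ball of radius $r_{j+1}$ has measure at least $s_{j+1}$. Its ball of radius $r_j$ then has measure less than $s_j$. Some type $j$ has measure at least $2^{-j-1}$. Choose a random centre of this type and a uniform radius in $[r_{j+1},2r_{j+1}]$. The centres within $2r_{j+1}$ of a given vertex are within $r_j$ of each other, so they have measure less than $s_j$. Hence the expected cut has size $\Oh(8^js_jL)=\Oh(Ls_{j+1}^{3/4})$, while $s_{j+1}\le\beta<1/2$. We can try all balls.

A split raises $\Phi=\sum_P\nu(P)^{3/4}$ by $\Omega(\nu(P)\beta^{3/4})$. So at the end $\sum_P|\delta(P)|=\Oh(q\Phi/\eta)$. No class is sparse, so $|\delta(P)|\ge q\sqrt{\nu(P)}/2$. By Cauchy--Schwarz,
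\[\sum_P\sqrt{\nu(P)}=\Oh(\Phi/\eta)=\Oh(1/\eta)\Big(\sum_P\sqrt{\nu(P)}\Big)^{1/2}.\]
The sum is thus $\Oh(\eta^{-2})$. For a small constant $c'$, the classes of measure below $c'\eta^6$ have total measure at most $\eta$. The other classes are the pieces.

Finally, if $R$ cuts $j$ edges inside a class $P$, then its scaled cut metric shows that $\min\{\nu(P\cap R),\nu(P\setminus R)\}\le j\nu(P)/L\le\eta j/q$. These minima sum to at most $\eta$. So $R$ has measure at most $9\eta$ in the classes of which it contains less than $90\%$.
\end{proof}

\subsection{Avoiding the small parts}

An optimum cuts at most $q$ edges meeting $Q$, since it could be made constant on $Q$. Its label classes $C\subseteq Q$ therefore satisfy $\sum_C|\delta(C)|\le3q$. Call the $D$ classes with the largest $|\delta(C)|$ \emph{major}, and call the union $\Gamma$ of the others the \emph{tail}. The indicator vector $x$ of $\Gamma$ satisfies
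\begin{equation}\label{eq:tail}
\sum_{uw\in E,\ u,w\in U}|x_u-x_w|\ \le\ D\sum_{uw\in\delta(U),\ u\in U}x_u\qquad\text{for all }U\subseteq Q.
\end{equation}
Indeed, giving $\Gamma\cap U$ the label of a major class saves all its edges to that class, and loses only edges counted in the right-hand sum. Summing over the major classes gives~\eqref{eq:tail}. For $x\in[0,1]^Q$ these constraints can be separated by submodular minimization, so we can optimize over them.

\begin{lemma}\label{lem:level}
Let $x$ be a random vector in $[0,1]^Q$ satisfying~\eqref{eq:tail}, with mean $\mu$. Let $\alpha=1/(2D)$ and $\tau>0$. There is a set $U\supseteq\{u:\mu_u\le\tau\}$ with
\[\mathbb E\int_0^1\big|\delta(\{u\in U:x_u>\theta\})\big|\,d\theta=\Oh(q\tau^\alpha).\]
\end{lemma}
\begin{proof}
Let $U_t=\{u:\mu_u\le t\}$. For $U=U_t$, let $a(t)$ and $b(t)$ be the expectations of the two sums in~\eqref{eq:tail}. Then $a(t)\le Db(t)$, and the quantity to be bounded is $a(t)+b(t)$.

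Put $I=\int_0^\infty b(t)t^{-1-\alpha}dt$. An edge of $\delta(Q)$ contributes at most $1/\alpha$ to $I$. An edge inside $Q$ whose ends have means $m<m'$ contributes
\[\int_m^{m'}mt^{-1-\alpha}dt\ \le\ (m'-m)(m')^{-\alpha}\ =\ \alpha\int_{m'}^\infty(m'-m)t^{-1-\alpha}dt.\]
It also contributes at least $m'-m$ to $a(t)$ for every $t\ge m'$. Hence $I\le q/\alpha+\alpha DI$, so $I\le2q/\alpha$. Some $t\in[\tau,2\tau]$ therefore has $b(t)=\Oh(q\tau^\alpha)$.
\end{proof}

\begin{lemma}\label{lem:light}
For every $\varepsilon>0$ one can find a set $A$ with $\pi(A)\ge1/2$ such that the tail of every optimum satisfies $\pi(\Gamma\cap A)\le\varepsilon$.
\end{lemma}
\begin{proof}
Fix a sufficiently small constant $m_0$; the constant $c$ is chosen afterwards. We first ensure that $\pi(\Gamma)\le m_0$. Apply Lemma~\ref{lem:pieces} with $\eta=m_0/300$. For each piece $P$, minimize $|\delta(R)|+q\,\pi(P\setminus R)/\pi(P)$ over $R\subseteq Q$ by a minimum cut computation.

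Each class in a tail has boundary at most $q/8$, so the tail splits into at most $25$ sets of boundary at most $q/4$. If $\pi(\Gamma)>m_0$, then one of these sets contains $90\%$ of a piece $P$. The minimum for $P$ is then at most $0.35q$. The minimizer has measure $\Omega(1)$ and is sparse, contrary to our assumption.

Now suppose that all tails satisfy $\pi(\Gamma\cap A)\le m\le m_0$. We remove measure at most $\sqrt m$ from $A$ and improve the bound to $m^2$. Iterating this from $A=Q$ proves the lemma.

Let $\nu$ be the restriction of $\pi$ to $A$, and apply Lemma~\ref{lem:pieces} with $\eta=m^2/10$. Call a piece $P$ \emph{exposed} if some $x^P\in[0,1]^Q$ satisfies~\eqref{eq:tail} together with
\[\int x^P\,d\nu\le m,\qquad\int_Px^P\,d\nu\ge0.9\,\nu(P).\]
Remove the exposed pieces from $A$. No tail contains $90\%$ of any other piece, so the new bound is $10\eta=m^2$.

Suppose that the exposed pieces have total measure $\rho>\sqrt m$. Choose an exposed $P$ with probability $\nu(P)/\rho$, and apply Lemma~\ref{lem:level} to $x^P$ with $\tau=100\sqrt m$. Then $\nu(Q\setminus U)\le m/\tau\le\rho/100$. By Markov's inequality, some $P$ has $\nu(P\setminus U)\le0.1\,\nu(P)$ and an integral of size $\Oh(qm^{\alpha/2})$ in Lemma~\ref{lem:level}. For every $\theta<1/2$ the set $\{u\in U:x^P_u>\theta\}$ has measure at least $0.6\,\nu(P)=\Omega(m^{12})$. One of these sets has boundary $\Oh(qm^{\alpha/2})$. It is sparse, and we would find it by trying all thresholds.
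\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Fix an optimum and one of its labels $j$. Among the vertex sets that contain all vertices labelled $j$ and no outer vertex assigned a different label, take the maximal one of minimum boundary. Let $B_j$ be its complement. Giving the whole set the label $j$ yields another optimum. Hence an edge cut by all optima has an end in $B_j$. By Lemma~\ref{lem:traced}(b), $B_j$ is traced.

Regard each candidate $v$ as an item, lit if some edge at $v$ has an end in $B_j$ for every major label $j$. As $D$ is constant, the dimension $d$ is small. A lit candidate in $Q$ lies in the tail or on a cut edge. Take $A$ from Lemma~\ref{lem:light} with $\varepsilon=1/(4d)$. If $Q$ contains $N>8Kd$ candidates, then $A$ contains at least $N/2$ of them, and at most $2K+\varepsilon N<N/(2d)$ of those are lit. Lemma~\ref{lem:heavy} finds one that is lit for no optimum. It is redundant.
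\end{proof}

\subsection{Planar graphs}

We adapt the argument of~\cite[Section~5]{JPvL} to arbitrary queries. It rests on the following sparsifier.

\begin{theorem}[{\cite[Theorem 3.1]{JPvL}}]\label{thm:jpvl}
Take a connected plane multigraph in which the vertices of an independent set cost $0$ and all others cost $1$. Let its outer walk have length $\ell$. In polynomial time one can find a subgraph with $\Oh(\ell^{212})$ edges that contains the outer walk and, for every set of outer vertices, a cheapest connected subgraph containing that set.
\end{theorem}

To \emph{protect} a vertex of degree $d$ against $K$ deletions, replace it by a grid with $K+1$ rows and $(K+1)d$ columns. Join each neighbour, in cyclic order, to the bottom vertices of its own $K+1$ consecutive columns. This preserves planarity. After $K$ deletions some row survives, and all surviving neighbours are connected to it.

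\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We may assume that the plane graph $G$ is connected. The components of its outerplanarity layers, called \emph{bags}, form a rooted tree under adjacency. Every vertex outside the root bag shares a face with a vertex of the parent bag~\cite[Section~5.1]{JPvL}. Call a bag \emph{important} if it is the root, meets $S$, or is a lowest common ancestor of such bags.

Consider a tree path between consecutive important bags that has more than $2K+2$ inner bags. For each $Y$ among the first $K+1$ inner bags and each $Y'$ among the last $K+1$, mark a minimum cut strictly between $Y$ and $Y'$, if its size is at most $K$. A solution of size at most $K$ avoids some such $Y$ and $Y'$. Replace its part between them by the marked cut if it separates them, and by nothing otherwise. This changes no connection between terminals.

Hence we may contract each maximal run of unmarked bags in the middle of the path to one vertex, and protect that vertex. Now the terminals are at small distance from each other in the radial graph, that is, the vertex--face incidence graph. So a small tree $F$ of the radial graph spans $S$. Cut the radial graph open along $F$, and apply Theorem~\ref{thm:jpvl} with the face vertices costing $0$. Let $Z$ be the set of vertices of $G$ that have a copy in the output.

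Take any $X\subseteq V(G)$, and consider the subgraph induced by all copies of $X$ and of the faces. Replace each of its components by a cheapest connector, inside the output, of the outer vertices of that component. Let $X'\subseteq Z$ consist of the vertices of $G$ that are used. Each connector retains the outer vertices of its component, so $X\cap S\subseteq X'$ and $|X'|\le|X|$.

Suppose that $X$ separates $s,s'\in S\setminus X'$. Then some closed radial walk through $X$ and faces separates them modulo $2$. Replace each segment of this walk between visits to $F$ by a walk in the corresponding connector, with the same ends in the cut-open disk. The two differ by a closed walk in the disk that avoids all copies of $s$ and $s'$, so the parity is unchanged. Thus $X'$ also separates $s$ from $s'$.

It remains to replace each component of $G-Z$ by a clique on its neighbourhood.
\end{proof}

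\section{Multiway Cut above the LP}\label{sec:mwc}

From now on the parameter is $p$. We may assume $\log n=\Oh(p)$, since otherwise the algorithm of~\cite{CPPW} runs in polynomial time.

The dual LP has a half-integral optimum, which can be computed in polynomial time~\cite{Pap}. Replace every hyperedge by two \emph{twins} and double $k$. We obtain a family $\PP$ of hyperedge-disjoint paths between distinct terminals, with $k-|\PP|=2p$. Below, $K\ge1$ denotes a small upper bound on $k-|\PP|$. We will occasionally discard a small number of paths and increase $K$.

A path is \emph{costly} for a labeling that cuts it at least twice. A labeling of cost at most $k$ has at most $K$ costly paths.

\subsection{Finding an approximate solution}

\begin{lemma}\label{lem:approx}
In polynomial time one can correctly answer \textsc{no}, or find a labeling $\sigma$ for which $\cost(\sigma)-|\PP|$ is small.
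\end{lemma}
\begin{proof}
We maintain a set $\DD\subseteq\PP$ of \emph{dead} paths, initially empty. The other paths and their hyperedges are \emph{live}. For a hyperedge $e$ on a live path from $a$ to $b$, let $v$ and $v'$ be the sites of the path before and after $e$. Labels other than $a$ and $b$ are \emph{third labels} for this path.

\emph{The relaxation.} As in~\cite{CKR}, a fractional labeling $z$ gives each site a probability distribution on $T$, and gives each terminal itself. For a vector $x\ge0$ indexed by hyperedges, call $z$ \emph{$x$-tame} if for each $e$ there are $\mu_c\ge0$, for $c\in T$, and $\lambda\ge0$ such that
\[\sum_c\mu_c+\lambda\ge1-x_e,\qquad z_c(u)\ge\mu_c\quad(u\in e,\ c\in T).\]
For live $e$ we also require $z_a(v)\ge\mu_a+\lambda$ and $z_b(v')\ge\mu_b+\lambda$. For other $e$ we require $\lambda=0$.

We ask that $x$ have total at most $2K$ on the live paths and at most $K+|\DD|$ elsewhere. For every site $u$ of a live $a$--$b$ path $P$, we ask for $\alpha_a,\alpha_b\ge0$ with $\alpha_a+\alpha_b+x(P)\ge1$. Whenever $\alpha_c>0$, we also ask for an $(x/\alpha_c)$-tame labeling with $z_c(u)=1$. After multiplying through by $\alpha_c$, this is a linear program of polynomial size. A labeling $\varphi$ of cost at most $k$ gives a feasible point: put $x_e=1$ on its cut hyperedges, except those on live paths that are not costly.

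Let $\varepsilon=1/(cK)$ for a large constant $c$, and minimize $\max_Px(P)$ over the live paths. If the value exceeds $\varepsilon$, duality gives a distribution $y$ on live paths with $\sum_Py_Px(P)>\varepsilon$ for all feasible $x$. The point given by $\varphi$ shows that some costly live path has $y_P>\varepsilon/(2K)$. Declare all paths with such $y_P$ dead, and repeat.

In a yes-instance the program stays feasible and we stop within $K$ rounds, so $|\DD|=\Oh(K^3)$. If no live path remains, then $k$ is small and a $2$-approximation~\cite{GVY04} suffices. Otherwise multiply $x$ by $3$. Now $x(P)\le3\varepsilon$, and each site of a live path is integrally labelled by some $x$-tame $z$.

\emph{Thresholds.} For an $x$-tame $z$ and $\theta\in(0.6,0.9)$, let $z^\theta$ give a site $u$ the label $c$ if $z_c(u)>\theta$, and $\bot$ if there is no such $c$. Under a partial labeling, a hyperedge that is not live is \emph{fine} if it is constant, possibly $\bot$. A live hyperedge is \emph{fine} in the following cases:
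\begin{itemize}
\item it is constant with value $a$, $b$ or $\bot$;
\item $(v,v')$ has labels $(a,\bot)$ or $(\bot,b)$, and no other value occurs in it;
\item $(v,v')$ has labels $(a,b)$; we call this a \emph{jump}.
\end{itemize}
In the absence of third labels, being fine amounts to four implications: if some member is $a$ then so is $v$; if $v'$ is $a$ then so are all members; and the two symmetric ones. By tameness, each fails for a set of $\theta$ of measure at most $x_e$. A hyperedge that is not live fails to be fine for a measure of at most $3x_e$.

Summing along $P$ shows that third labels have mass at most $x(P)$ at each site of $P$, and that the values $\lambda$ on $P$ sum to at most $1+x(P)$. In particular, sites of $P$ receive no third label. If another member of $e$ receives one and $e$ is not a jump, then $\lambda\le\theta<\lambda+2x(P)$. This forces $\lambda>1/2$, so it concerns at most two hyperedges of $P$.

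\emph{Rounding.} We maintain a partial labeling, initially all $\bot$, and a set of deleted hyperedges, such that all other hyperedges are fine. In one step, take an unlabelled site of a live path together with its $z$, and fill in the unlabelled sites according to some $z^\theta$. Filling one fine pattern by another gives a fine pattern. So a hyperedge can be spoiled only by one of the events above, and in the last case only if the third label is actually filled in.

If some $\theta\in(0.8,0.9)$ spoils nothing, use it. Otherwise the step is \emph{paid}. By Markov's inequality, some $\theta'\in(0.6,0.7)$ spoils only $\Oh(K)$ live and $\Oh(K+|\DD|)$ other hyperedges. Use $\theta'$, and delete the spoiled hyperedges.

In a paid step, charge $4x_e$ to each $e$ that is spoiled by some $\theta\in(0.8,0.9)$. Charge a further $2x(P)$ if $e$ receives a third label for such a $\theta$. The charges total at least $0.1$. Since $z^{\theta'}$ extends $z^\theta$, a charged hyperedge is deleted, gets its first label, becomes a jump, or becomes constant with a label. So it is charged at most twice. A hyperedge charged for a third label is deleted or becomes a jump. A path with $j$ deleted hyperedges has at most $j+1$ undeleted jumps. Hence the number $N$ of paid steps satisfies
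\[0.1N\le\Oh(K+|\DD|)+\Oh(\varepsilon KN),\]
and $N$ is small.

At the end, all sites of live paths are labelled. Give the remaining sites one common label. Only deleted hyperedges and jumps are cut, so the cost exceeds $|\PP|$ by at most twice the number of deletions.
\end{proof}

\subsection{Separating conflicting labels}

Discard the paths that are costly for $\sigma$, and let $K$ also bound $\cost(\sigma)-|\PP|$. Each remaining path has exactly one hyperedge cut by $\sigma$, its \emph{middle}, which divides it into two \emph{halves}. A half consists of sites $v_0,\dots,v_r$ and hyperedges $e_1,\dots,e_r$, where $v_0\in T$ and $v_r$ lies in the middle. Its \emph{origin} is $v_0$, and its \emph{target} is the other end of the path.

For each half, add a new \emph{private} site to each $e_i$ and to the middle. Let $\sigma$ give these sites the origin as their label. This does not change the optimum.

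A site $u$ is \emph{active} under $\varphi$ if $\varphi(u)\ne\sigma(u)$. A \emph{solution} is a minimum-cost labeling, of cost at most $k$, for which resetting any nonempty set of active sites to $\sigma$ increases the cost.

\begin{lemma}\label{lem:active}
The active set of a solution is traced.
\end{lemma}
\begin{proof}
For $A\subseteq V\setminus T$, define $\kappa(A)$ as a sum over hyperedges. One that is not cut by $\sigma$ contributes $1$ if $A$ splits it. One that is cut by $\sigma$ contributes $\min\{2,j\}-2$, where $j$ is the number of its $\sigma$-classes not contained in $A$. This is a cut function. For the second kind, use an arc of capacity $2$ from the source to a new vertex, unit arcs from there to one new vertex per class, and infinite arcs from these to the members.

A middle contributes a negative amount only for classes, of the two ends of its path, that lie in $A$, and at most $1$ for each. If such a class lies in $A$, then the corresponding half contains a split hyperedge. Thus $\kappa\ge-2K$, while $\kappa(\emptyset)=0$.

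When active sites are reset, no hyperedge gains more in cost than in $\kappa$. For the first kind, the cost minus the contribution is the indicator of being cut and entirely active, which cannot grow. For the second kind the contribution never drops. If such a hyperedge becomes cut, then $j$ was at most $1$ and has grown. Hence the active set is closest, with excess at most $2K$.
\end{proof}

Each half has several \emph{ports}. A port has a \emph{trigger} site, an \emph{area}, and a \emph{demand}, which is the target of the half. Each private site triggers a port whose area is its hyperedge. Each $v_i$ triggers a port with area $\{v_i\}$. A port is \emph{on} if its trigger is active.

In a solution, a private site is active only if its hyperedge is uncut. Consequently,
\begin{equation}\label{eq:truth}
\text{if a port is on and its path is not costly, then its whole area carries its demand.}
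\end{equation}

Let $S$ be a set of hyperedges off the paths that includes all those cut by $\sigma$. We call them \emph{special}. The \emph{cells} are the components of the hypergraph obtained by deleting $S$ and all path hyperedges. Note that $\sigma$ is constant on each cell.

\begin{lemma}\label{lem:cells}
After discarding a small number of paths, one can find a small such set $S$ with the following property. In every solution, all ports that are on and whose areas meet a common cell have the same demand.
\end{lemma}
\begin{proof}
We keep a list of pairs of ports with different demands, initially all such pairs. A pair is lit if both its ports are on. Let $d$ be the dimension. We also keep a set $\DD$ of dead paths, initially empty.

A \emph{route} joins the areas of a listed pair of live ports, using only hyperedges that are off the live paths and uncut by $\sigma$. A solution cuts at most $K+|\DD|$ such hyperedges. If the maximum fractional packing of routes has value at most $2d(K+|\DD|)$, we discard $\DD$ and finish by Lemma~\ref{lem:round}.

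Otherwise take a packing of value $N>2d(K+|\DD|)$, and \emph{record} the pair given by Lemma~\ref{lem:heavy}. Declare dead every path that owns an end port of routes of total weight at least $N/(2dK)$. There are at most $4dK$ such paths.

Suppose that the recorded pair is lit. Then lit routes have weight at least $N/d$, and lit routes without a cut hyperedge have weight at least $N/(2d)$. By~\eqref{eq:truth}, each of the latter has an end port on a costly path. So a costly path has just died. This can happen at most $K$ times for any solution.

After $Kd+1$ rounds, apply Lemma~\ref{lem:heavy} to the records with unit weights. It finds a pair that no solution lights. Remove this pair from the list, reset $\DD$ and the records, and start again. Throughout, $|\DD|\le4dK(Kd+1)$.
\end{proof}

We add to $S$ every twin of a special hyperedge that lies off the paths.

\subsection{Mixed instances}

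By Lemma~\ref{lem:cells}, each cell has at most one demanded label. We will write $1$ for that label and $0$ for the label given by $\sigma$. This leads to the following problem.

In a \emph{mixed instance}, the labels are $0$, $1$ and the elements of $T$, now called \emph{colours}. The sites of $T$ have label $0$, and a site is \emph{active} if its label is not $0$. There are four kinds of terms.
\begin{itemize}
\item A hyperedge costs $1$ if it is cut.
\item An arc $u\to w$ is violated if $u$ is active and $w$ is not labelled $1$. A violated \emph{soft} arc costs $1$, and a \emph{hard} arc may not be violated. Thus a hard loop forbids colours.
\item A \emph{rewarded} site has a hard loop, and costs $-1$ if it is active.
\item Each of a small number of known \emph{anchor sets} has a list of labels allowed on it. The lists are unknown to the algorithm.
\end{itemize}
Let $\kappa(M)$ be the cost, ignoring lists, of the labeling that is $1$ on $M\subseteq V\setminus T$ and $0$ elsewhere. This is a cut function. In our instances $\kappa\ge0$, and only lists with a small optimum matter. The next lemma uses expansion moves in the sense of~\cite{BVZ}.

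\begin{lemma}\label{lem:expand}
Let $\psi$ be an optimal labeling with the fewest coloured sites and, subject to that, a minimal active set $A$. Let $\Gamma$ be its set of coloured sites.
\begin{enumerate}[(a)]
\item The set $A$ is traced, by a cut function that involves only those anchor sets whose lists may exclude $0$.
\item There is a traced set $B$ with $A\cap B=\Gamma$.
\item For every traced $N\subseteq V\setminus B$, there is an optimal labeling with coloured set $\Gamma$, label $1$ on $N$, and a traced active set.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any feasible labeling, with active set $A$ and with label $1$ exactly on $M$. Its cost minus $\kappa(A)$ counts the cut hyperedges inside $A$ and the arcs from active to coloured sites. This does not increase when sites are relabelled $0$. Its cost minus $\kappa(M)$ counts the cut hyperedges avoiding $M$ and the violated arcs with coloured tails. This does not increase when sites are relabelled $1$. So in both kinds of move the cost changes by at most the change in $\kappa$. Hard arcs stay satisfied as long as $\kappa$ stays finite.

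It follows that the active set of $\psi$ is closest over the sites where $0$ is forbidden. Lemma~\ref{lem:traced}(b) gives (a).

Let $M^\circ$ be the maximal minimizer of $\kappa$ among the supersets of $M$ on which $1$ is allowed. Relabelling $M^\circ$ by $1$ gives an optimal labeling $\psi^\circ$, so $M^\circ$ avoids $\Gamma$. The set $B=V\setminus M^\circ$ is closest, for the complemented cut function, over the sites where $1$ is forbidden. This gives (b).

For (c), start from $\psi^\circ$, and relabel sets of active sites outside $N$ by $0$ for as long as the labeling stays optimal. No coloured site is lost, by the choice of $\psi$. The final active set is closest over a traced set.
\end{proof}

\subsection{The translation}

Fix $S$ from Lemma~\ref{lem:cells}. We will guess the labels of the special hyperedges. One special hyperedge can meet many cells, and we cannot afford a separate guess for each of them. We therefore arrange these cells into a small number of groups. A port \emph{meets} a cell if its area does. A cell is \emph{cut} if one of its hyperedges is.

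\paragraph{Groups.}
We mark a small set $\CC$ of cells, and small sets of \emph{heavy} paths and \emph{exceptional} ports, in three steps.

\begin{enumerate}
\item For every two special hyperedges that meet at most $K$ common cells, put these cells in $\CC$. If they meet more, then a solution cannot leave both uncut with different labels.

\item Consider the triples $(s,C,o)$ in which $s\in S$ and the port $o$ both meet the cell $C$. Call a triple lit if $s$ is uncut, $o$ is on, and the label of $s$ differs from the demand $b$ of $o$. This is linear in small dimension. Encode labels as field elements and use the vector $\mathbf e_s\otimes(1,b)\otimes x_u$, where $u$ is the trigger and $x_u$ comes from Lemma~\ref{lem:active}. By~\eqref{eq:truth}, a lit triple has a cut cell or a costly path. Corollary~\ref{cor:hit}(a) gives a small set of cells, which we add to $\CC$, and of paths, which we call heavy. Every triple involving neither is unlit in all solutions. We call it \emph{quiet}.

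\item Declare the middle ports of heavy paths exceptional. Consider the tuples $(C,o,o',u)$ in which $o$ is another port of a heavy path, $o'$ is a port with a different demand, both meet $C$, and $u\in C$. Call a tuple lit if $u$ is active and $o'$ is on. Then $o$ is off, by Lemma~\ref{lem:cells}. If $C$ is not cut, the area of $o$ contains an active site and an inactive trigger, so it is a cut hyperedge. Only a small number of hyperedges on heavy paths are cut. Apply Corollary~\ref{cor:hit}(a) with resources $C$ and $o$. Add the resulting cells to $\CC$, and declare the resulting ports exceptional.
\end{enumerate}

A \emph{group} of $s\in S$ consists of some cells meeting $s$ and some ports. The groups of $s$ are:
\begin{itemize}
\item the \emph{quiet group}: all cells meeting $s$, and the ports of the quiet triples of $s$;
\item for each $C\in\CC$ meeting $s$, the group $(s,C)$: the cell $C$ and all ports meeting it;
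\item for each exceptional port: that port, and the cells meeting both it and $s$;
\item for each half of a heavy path: its non-exceptional ports, and the cells outside $\CC$ that meet $s$ and one of these ports.
\end{itemize}
For every triple $(s,C,o)$, some group of $s$ contains both $C$ and $o$.

\paragraph{The instance.}
The mixed instance has the same sites. Its hyperedges are the non-special hyperedges uncut by $\sigma$. Take a half with target $b$ and middle $m$, and let $y$ be its private site in $m$. Reward $y$, and add hard arcs from $y$ to all $u\in m$ with $\sigma(u)\ne b$, including $y$ itself. If $y$ is active then $v_r$ is labelled $1$, so the half is cut. Hence $\kappa\ge0$.

Two kinds of pairs of sites are \emph{forbidden}:
\begin{itemize}
\item the triggers of two ports with different demands that meet a common cell;
\item a site $y$ as above and a site $u\in m$ with $\sigma(u)=b$.
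\end{itemize}

A \emph{guess} selects a set $S^\circ\subseteq S$, and a label $c_s\in T$ for each $s\in S^\circ$. It declares each group of each such $s$ \emph{open} or \emph{closed}; quiet groups are open. It also selects one site from each pair in a small set of \emph{basic} forbidden pairs, defined below. The guess imposes these lists:
\begin{enumerate}[(L1)]
\item $\{0,1,c_s\}$ on each $s\in S^\circ$, and $\{1,c_s\}$ on its members $u$ with $\sigma(u)\ne c_s$;
\item for a closed group of $s$, the list $\{0,c_s\}$ on the members of $s$ in the cells of the group;
\item for an open group of $s$, the list $\{0\}$ on the triggers of its ports whose demand is not $c_s$;
\item $\{0\}$ on the selected sites.
\end{enumerate}
Two labels differ exactly when they differ in one of $\Oh(\log n)$ bits. So the sets in (L1) and (L3) are unions of anchor sets from a small known family.

Only (L1) excludes $0$. We can therefore compute the vectors $x_u$ for Lemma~\ref{lem:expand}(a) before fixing (L4). The basic pairs are chosen so that their tensors $x_u\otimes x_w$ form a basis for the tensors of all forbidden pairs.

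A guess is \emph{valid} if, whenever $s,s'\in S^\circ$ with $c_s\ne c_{s'}$ meet a common cell $C$, we have $C\in\CC$ and one of the groups $(s,C)$ and $(s',C)$ is closed. The \emph{total cost} of a mixed labeling is its cost plus $|\PP|+|S\setminus S^\circ|$.

\begin{lemma}\label{lem:complete}
For every solution $\varphi$ there are a valid guess and a feasible mixed labeling of total cost at most $\cost(\varphi)$.
\end{lemma}
\begin{proof}
Label the inactive sites $0$. Label an active site $u$ by $1$ if some port that is on meets its cell and demands $\varphi(u)$. Otherwise give $u$ the colour $\varphi(u)$.

Uncut hyperedges of cells stay uncut. So do uncut hyperedges of halves, since an active one has its port on, and this fixes the demanded label in all cells it meets. The two ports of a middle cannot both be on. Hence an uncut middle carries the target of one of its halves, which collects the reward and has its arcs satisfied. This proves the bound on the cost. No forbidden pair is entirely active, so we can select inactive sites for (L4).

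Let $S^\circ$ consist of the uncut special hyperedges, with their labels. Then (L1) holds. Close a non-quiet group of $s$ exactly when no member of $s$ in its cells is labelled $1$. Then (L2) holds, and (L3) holds for quiet groups.

Any other open group has a cell $C$ that contains an active site and meets a port $o'$ that is on and demands $c_s$. In a group of the second or third kind, all ports meet $C$, so (L3) follows from Lemma~\ref{lem:cells}. In a group of the fourth kind, Step~3 shows that the target of the half is $c_s$, so (L3) is void.

Finally, if $(s,C)$ and $(s',C)$ are both open, then $c_s=c_{s'}$ by Lemma~\ref{lem:cells}. Together with Step~1, this shows that the guess is valid.
\end{proof}

A site $v_i$ of a half is a \emph{stray} if its label is neither the origin nor the target of that half.

\begin{lemma}\label{lem:sound}
Take a valid guess and a labeling $\psi$ as in Lemma~\ref{lem:expand}, of total cost at most $k$. Then some labeling $\varphi\colon V\to T$ costs at most the total cost of $\psi$, and all its strays are coloured in $\psi$.
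\end{lemma}
\begin{proof}
The active set of $\psi$ is the support of a functional $f$. By (L4), $f\otimes f$ vanishes on the basic pairs, and hence on all forbidden pairs. So no forbidden pair is entirely active.

Assign a label to each cell $C$ as follows. If ports that are on meet $C$, take their common demand. Otherwise, if some $s\in S^\circ$ has a member labelled $1$ in $C$, take $c_s$. Otherwise take any label.

We claim that $C$ receives $c_s$ whenever $s\in S^\circ$ has a member labelled $1$ in $C$. By (L2), all groups of $s$ containing $C$ are open. By (L3), every port that is on and meets $C$ then demands $c_s$. If there is no such port, validity shows that all such $s$ have the same label.

Obtain $\varphi$ by replacing $0$ by the label under $\sigma$, replacing $1$ by the label of the cell, and keeping the colours. By (L1) and the claim, the hyperedges of $S^\circ$ are uncut. Uncut hyperedges of cells stay uncut. So do those of halves, because one labelled $1$ has its port on.

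If a rewarded site is active, then its middle receives the target $b$ throughout. Indeed, the members with $\sigma(u)\ne b$ are labelled $1$ and lie in the area of a port that is on, and the others are inactive. The two rewarded sites of a path form a forbidden pair, so each reward accounts for a different uncut middle. This gives the cost bound. Finally, a site $v_i$ labelled $1$ triggers its own port, and so receives the target.
\end{proof}

\subsection{Removing the strays}

\begin{lemma}\label{lem:strays}
One can discard a small number of paths so that a yes-instance has a solution without strays.
\end{lemma}
\begin{proof}
Take the guess from Lemma~\ref{lem:complete}, and take $\psi$ as in Lemma~\ref{lem:expand}. The number of cuts on a half, minus its reward, is nonnegative. It is positive if some $v_i$ is coloured. Hence at most $K$ halves have a coloured $v_i$.

Since $\Gamma=A\cap B$, having a coloured $v_i$ means being lit in small dimension. Corollary~\ref{cor:hit}(a) gives a small set of paths containing all such halves, and we discard them. Lemma~\ref{lem:sound} now yields a minimum-cost labeling without strays. Resetting sites to $\sigma$ creates none.
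\end{proof}

Apply Lemma~\ref{lem:cells} and the translation again, to the reduced family of paths. For a solution without strays, \eqref{eq:truth} holds on costly paths too. So in Step~2 we use cells as the only resources, and there are no heavy paths or exceptional ports. This allows two simplifications.

First, put hard loops on all sites $v_i$ of halves and on all sites in cells outside $\CC$. Lemma~\ref{lem:complete} still holds for solutions without strays: in its labeling, change the colours outside $\CC$ to $1$. For $s\in S^\circ$ and $C\in\CC$, that labeling is constant on $s\cap C$. We add this label to the guess, subject to the lists. Outside $\CC$, the list $\{0,1,c_s\}$ is now void and $\{1,c_s\}$ means $\{1\}$. Thus all lists become singletons, and only sets $s\cap C$ can be prescribed a colour. We have only added constraints, so Lemma~\ref{lem:sound} still shows that total cost at most $k$ implies a yes-instance.

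Second, replace each hyperedge $e_i$ of a half by new sites $e_i^+$ and $e_i^-$ with hard loops. Add hard arcs $e_i^+\to u$ and $u\to e_i^-$ for all $u\in e_i$, and soft arcs $v_{i-1}\to e_i^+$ and $e_i^-\to v_i$. Checking the four labelings of $(v_{i-1},v_i)$ shows that the least cost of these arcs is
\[[e_i\text{ is cut}]+[v_{i-1}\text{ is active}]-[v_i\text{ is active}].\]
Replace the reward at $y$ by a soft arc $v_r\to y$. The sum along the half telescopes to its old cost.

We now have a mixed instance without rewards and with singleton lists. The input is a yes-instance exactly when some valid guess admits total cost at most $k$. A labeling of that cost violates at most $K$ hyperedges and arcs.

\subsection{Obtaining the kernel}

Let $F$ be a set of hyperedges and soft arcs. The \emph{blocks} are the components formed by the hyperedges outside $F$.

\begin{lemma}\label{lem:blocks}
One can compute a small set $F$ with the following property. Every guess of optimum at most $K$ has an optimal labeling, with the fewest coloured sites, in which each block $W$ containing a coloured site satisfies:
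\begin{enumerate}[(i)]
\item every arc outside $F$ with its tail in $W$ has its head labelled $1$, in a block without coloured sites;
\item every arc outside $F$ with its head in $W$ has an inactive tail;
\item no site of $W$ is prescribed $0$ or $1$, and no end of an arc of $F$ in $W$ is labelled $0$ or $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\psi$, $A$, $B$ and $\Gamma$ from Lemma~\ref{lem:expand}. We apply Corollary~\ref{cor:hit}(b) three times. When a pair starts at an end of a soft arc, we let it start at a new site joined to that end by a hyperedge representing the arc. Thus the arc itself may be used to separate the pair.

First, consider an arc $u\to w$ with $w\in B$, and a site $v\in A$. Either $\psi$ violates the arc, or $u$ is inactive and $\psi$ cuts every path from $u$ to $v$. We obtain a small set $F_1$ separating all these pairs. Let $N$ be the set of heads of arcs outside $F_1$ whose tails lie in a block of $F_1$ that meets $A$. Then $N$ avoids $B$, and $N$ is traced because it is an image of $A$. Lemma~\ref{lem:expand}(c) gives an optimal labeling $\psi^+$ with label $1$ on $N$, coloured set $\Gamma$, and a traced active set $A^+$.

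Second, the violations of $\psi^+$ separate $\Gamma$ from $N$, and from the head of each arc whose tail is in $A^+$. We obtain a small set $F_2$ doing the same.

Third, consider the sites prescribed $0$ or $1$, together with the ends of arcs of $F_1\cup F_2$ that $\psi^+$ labels $0$ or $1$. This set is traced, and the cut hyperedges of $\psi^+$ separate it from $\Gamma$. We obtain a small set $F_3$ of hyperedges doing the same.

Let $F=F_1\cup F_2\cup F_3$, closed under taking twins. The labeling $\psi^+$ has the three properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We extend the guess. For each element of $F$, it either pays $1$ or makes a promise. For a hyperedge it promises a common label, and for an arc it promises that the tail is $0$ or that the head is $1$. We remove $F$, and treat the promises as further anchor sets.

For every two anchor sets that meet at most $K$ common blocks, put these blocks in a set $\BB$, which is small. Call a block \emph{coloured} if it meets an anchor set prescribed a colour. Reject a guess in either of two cases:
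\begin{itemize}
\item anchor sets with different labels meet a common block outside $\BB$;
\item a coloured block meets an anchor set that is prescribed $0$ or $1$ and is not a hyperedge of $F$.
\end{itemize}
The guess describing the labeling of Lemma~\ref{lem:blocks} is not rejected. That labeling uses colours only in coloured blocks, since any other colours could be changed to $1$ at no cost. Its cost therefore splits into the payments and the following two parts.

\emph{The Boolean part.} Force every coloured block to $1$, and force to $0$ the tail of every arc whose head is in a coloured block. Impose the prescribed labels on the other blocks, and minimize $\kappa$. Split each anchor set into its intersections with the blocks of $\BB$ and a remainder. Then all forced sets are unions of members of a small known family. So this is a directed minimum cut problem with a small number of terminals, and we reduce it to small size by~\cite{KW}.

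\emph{The coloured part.} A coloured block outside $\BB$ is prescribed only one label and costs nothing. A coloured block in $\BB$ is an undirected cut problem. Its terminals are the traces of hyperedges of $F$ and of $S$, partitioned by their labels.

Such a block contains no site of $T$, by the second rejection rule. If the Boolean part is finite, the block contains no site with a hard loop, and hence no site $v_i$ of a half. So none of its hyperedges has a twin on a path, and they come in pairs of twins. Apart from doubling and private sites, the block with its terminals is thus a subgraph of the input graph. We replace it by a $K$-mimicking network and double the values. At most $|T|+2$ labels occur.

Conversely, for any guess that is not rejected, solutions of the two parts combine into a mixed labeling of no greater cost. An arc leaving a coloured block was evaluated with an active tail, and an arc entering one has an inactive tail. A solution in a network may delete a terminal, paying for both twins. This amounts to paying for that element of $F$, or to removing that hyperedge from $S^\circ$, which keeps the guess valid.

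The compressed instance consists of the small digraph, the mimicking networks, the number $k-|\PP|$, and the tables needed to check a guess and derive its lists. The tables concern only a small number of objects, and a label takes $\Oh(\log n)=\Oh(p)$ bits. A guess together with cuts in the networks is a certificate that can be checked in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:transfer} with Theorem~\ref{thm:edge}, Theorem~\ref{thm:planar}, and the networks of~\cite{KW} and~\cite{ESW}, respectively. With at most two terminals the problem is solvable in polynomial time. The other problems are NP-hard~\cite{DJPSY,GVY04}, so the compressed instance can be reduced back to them with polynomial growth.
\end{proof}

\section{A lower bound for planar Multicut}\label{sec:lb}

As in~\cite{CKPPW}, we let the position of a cut select one of many instances. That construction uses the hardness of three-terminal cuts, which is not available for edge deletion in planar graphs. We instead use a constant-size planar gadget in which three-terminal cuts are not submodular, in the spirit of~\cite{DJPSY}.

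The gadget has terminals $s,t,m$ and further vertices $x,\bar x,z$. Its edges and their weights are
\[sx,\ s\bar x:\ 3;\qquad tx,\ xz,\ z\bar x,\ \bar xm:\ 2;\qquad zt,\ zm:\ 4.\]
It is outerplanar, with outer cycle $s,x,t,z,m,\bar x$. A cut between any two terminals has weight at least $6$.

\begin{lemma}\label{lem:gadget}
Separating $s$, $t$ and $m$ from each other costs at least $11$. Exactly two cuts attain this. In one of them $x$ is connected to $s$ and $\bar x$ is not. In the other the reverse holds.
\end{lemma}
\begin{proof}
If $z$ goes with $s$, the cost is at least $8+2+2$. If $z$ goes with $t$, we pay $4$ for $zm$. Then $x$ costs $3$ with $t$ and more otherwise, while $\bar x$ costs $4$ with $s$ and more otherwise. The case in which $z$ goes with $m$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We give an OR-cross-composition~\cite{BJK} from \textsc{Min-SAT}, which asks whether some assignment satisfies at most $\ell$ clauses of a CNF formula. This problem is NP-hard~\cite{KKM}. Take formulas $\Phi_1,\dots,\Phi_N$ with the same $n$ variables and the same $\ell$, where $\ell$ is at most the number of clauses. Put $L=\ell+1$, $W=11nL+\ell+1$ and $k=2W-1$.

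Create vertices $s^*$ and $t^*$, and request that they be separated. Join them by the following structures in parallel.
\begin{itemize}
\item A \emph{control path} $t^*=c_0,c_1,\dots,c_N=s^*$, with edges of weight $W$.
\item For each variable, a \emph{chain} of gadgets $1,\dots,N$ from $s^*$ to $t^*$, with all weights multiplied by $L$. The vertex $t$ of each gadget is the vertex $s$ of the next.
\end{itemize}
In every chain, request that the vertex $m$ of gadget $j$ be separated from $c_{j-1}$ and from $c_j$. For each clause of $\Phi_j$, attach a leaf to $c_j$ by an edge of weight $1$. For each literal of the clause, request that the leaf be separated from the corresponding vertex $x$ or $\bar x$ in gadget $j$ of the chain of that variable. The graph is planar, and $k$ does not depend on $N$.

Suppose that some assignment satisfies at most $\ell$ clauses of $\Phi_i$. Cut the edge $c_{i-1}c_i$. In gadget $i$ of each chain, take the cut of Lemma~\ref{lem:gadget} that leaves the true literal with $s^*$. Cut off the leaves of the satisfied clauses. The cost is at most $k$, and the requests of index $i$ are met. For $j<i$, the gadgets of index $j$ lie with $s^*$, while $c_{j-1}$ and $c_j$ lie with $t^*$. For $j>i$ the sides are reversed. So all requests are met.

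Conversely, a multicut of weight at most $k$ contains exactly one control edge, say $c_{i-1}c_i$. In each chain it must therefore separate $s^*$, $t^*$ and the vertex $m$ of gadget $i$ from each other. If it does not separate the three terminals within gadget $i$, then it separates two terminals in each of two gadgets, at cost at least $12L$. The remaining budget is only $11nL+\ell$. So each chain uses one of the two cuts of Lemma~\ref{lem:gadget} and nothing else. Declare true the literals that lie with $s^*$. The leaf of every satisfied clause of $\Phi_i$ must be cut off, so at most $\ell$ clauses are satisfied.

To remove the weights, replace an edge of weight $w$ by $w$ paths of length two. This settles edge deletion. For vertex deletion, also protect every original vertex against $k$ deletions, and replace each request by the requests between all vertices of the two grids. The resulting instance is equivalent, whether or not terminals may be deleted.
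\end{proof}

\section{Conclusions}

We end with three questions. First, does \vmwc{} above the LP have a polynomial kernel in all graphs? By Theorem~\ref{thm:transfer}, an efficient construction of polynomial-size vertex mimicking networks would suffice. Second, can the methods of~\cite{KK} make our kernels deterministic? Third, our exponents are large, and we have not tried to optimize them. It would be interesting to know the right exponent for \emwc{}.

\end{document}
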